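\documentclass{amsart}
\usepackage[margin=1.3in]{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern,amssymb,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{ques}[equation]{Question}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}
\newtheorem{Disclaimer}[equation]{Disclaimer}

\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\MSpin}{\mathit{MSpin}}
\newcommand{\SH}{\mathit{SH}}
\newcommand{\cM}{\mathcal M}
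\newcommand{\Kthree}{\mathrm{K3}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\cs}{\mathbin{\#}}

\begin{document}

\title[How to Recognize the Anomalies of (3+1)d TQFTs]{How to Recognize the Anomalies of
(3+1)-dimensional Topological Quantum Field Theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Debray, Ye, and Yu showed that, for finite fermionic symmetries in (3+1)d, supercohomology separates
the anomalies that a symmetric topological quantum field theory (TQFT) can carry from those that it
cannot. We give a short proof. For nonexistence, one exact sequence shows that an anomaly comes from
supercohomology exactly when it is trivial on the manifolds $\Kthree\times S^1$ with holonomy around
the circle. For existence, a one-line formula, applied three times, trivializes any supercohomology
cocycle on a finite extension of the symmetry group, and a finite sum then defines the TQFT. The proof
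uses no spectral sequences, no case analysis of groups, and no classification of fusion 2-categories.
It applies equally to antiunitary symmetries.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
An 't Hooft anomaly is unchanged by renormalization group flow, so it restricts what a strongly coupled
system can do at long distances. Some anomalies can be absorbed by a topological quantum field theory
(TQFT), while others exclude every symmetric topological phase. For fermionic systems in (3+1)d, such as
gauge theories with a discrete chiral symmetry, both possibilities occur.

\begin{ques}\label{q:main}
Which anomalies of a finite fermionic symmetry are carried by a (3+1)d TQFT with a unique state on $S^3$?
\end{ques}

On the positive side, Wang--Wen--Witten~\cite{WWW} and Tachikawa~\cite{Tac} realized group cohomology
anomalies by extending the symmetry group until the anomaly vanishes and then gauging the kernel.
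Kobayashi--Ohmori--Tachikawa~\cite{KOT} carried this method beyond group cohomology. On the negative
side, C\'ordova--Ohmori~\cite{CO1,CO2} found an obstruction for cyclic symmetries by placing the theory
on a K3 surface. Cyclic symmetries are studied further in~\cite{Hsi,WW,WWY}.

Debray--Ye--Yu~\cite[Theorem 3.1]{DYY} answered Question~\ref{q:main} for all finite groups in terms of
\emph{supercohomology}; see also their companion paper~\cite{DYY2}. Their existence proof quotes a theorem
on killing group cohomology classes, finds a trivializing cochain by exhaustive search in an auxiliary
cohomology theory, and obtains the TQFT from a classification by fusion 2-categories. Their nonexistence
proof constructs the ``$p+ip$ layer'' of an anomaly and compares it with the K3 obstruction. The
comparison uses a Serre spectral sequence, a reduction to cyclic groups, and four families of
Atiyah--Hirzebruch spectral sequences, which are resolved using Hsieh's computations~\cite{Hsi}.

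In this paper we reprove their theorem without these tools. Apart from the standard description of
invertible field theories by bordism, we quote two classical facts: the spin bordism groups of a point
in degrees at most $5$, and a handle decomposition of K3.

\subsection{Fermionic symmetries and their anomalies}\label{ss:setup}
A \emph{finite fermionic symmetry} is a triple $(G,s,\omega)$. Here $G$ is a finite group,
$s\in H^1(BG;\Z/2)$ is a homomorphism whose kernel consists of the unitary elements, and
$\omega\in H^2(BG;\Z/2)$ classifies the extension $G_f$ of $G$ by fermion parity. We write $\Z_s$ and
$\C^\times_s$ for the modules on which $g$ acts by inversion when $s(g)\ne0$. A group mapping to $G$
always carries the pulled-back twists.

The classifying space for $(BG,s,\omega)$-twisted spin structures fibers over $BG$ with fiber $B\Spin$.
Its Thom spectrum is therefore the homotopy colimit $\cM_{hG}$ of a local system of spectra $\cM$ on $BG$
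with fiber $\MSpin$, and $\pi_n(\cM_{hG})=\Omega_n^\Spin(BG,s,\omega)$. The groups $\Omega^\Spin_q$ for
$q=0,\dots,5$ are $\Z,\Z/2,\Z/2,0,\Z,0$, and K3 generates $\Omega_4^\Spin$~\cite{Mil}. Since antiunitary
elements reverse orientation,
\begin{equation}\label{eq:coeffs}
\pi_0\cM,\dots,\pi_5\cM\;=\;\Z_s,\ \Z/2,\ \Z/2,\ 0,\ \Z_s,\ 0 .
\end{equation}
Deformation classes of anomalies in (3+1)d~\cite{FH} and twisted supercohomology classes form the groups
\begin{align*}
\mho^5_\Spin(BG,s,\omega)&=\Hom\bigl(\pi_5(\cM_{hG}),\C^\times\bigr),\\
\SH^n(BG,s,\omega)&=\Hom\bigl(\pi_n((\tau_{\le2}\cM)_{hG}),\C^\times\bigr).
\end{align*}
These are the definitions of~\cite[Appendices B and C]{DYY}, with $\tau_{\le2}\mathit{ko}$ identified with
$\tau_{\le2}\MSpin$. The truncation $\cM\to\tau_{\le2}\cM$ induces a map $\SH^5\to\mho^5_\Spin$. The elements
of its image are the \emph{supercohomology anomalies}.

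\subsection{Main Results}
The following three statements contain Theorem A, its corollary, and Theorem B of~\cite{DYY}.

\begin{maintheorem}\label{thm:A}
For every finite group $G$ there is an explicit surjection of finite groups $p\colon H\to G$ such that
\[
p^*\colon \SH^n(BG,s,\omega)\longrightarrow \SH^n(BH,p^*s,p^*\omega)
\]
is zero for all $s$, all $\omega$, and all $n\ge4$. A trivialization of the pullback of any cocycle can
be computed algorithmically.
\end{maintheorem}

\begin{cor}\label{cor:exist}
For every supercohomology anomaly $\alpha\in\mho^5_\Spin(BG,s,\omega)$ there is an algorithmic construction
of a 4d TQFT $Z$ with anomaly $\alpha$ and $Z(S^3)\cong\C$.
\end{cor}

As in~\cite{DYY,DYY2}, a \emph{fermionic topological order} is described by a unitary TQFT whose Hilbert
space on $S^3$ is one-dimensional.

\begin{maintheorem}\label{thm:B}
If $\alpha\in\mho^5_\Spin(BG,s,\omega)$ is not a supercohomology anomaly, then no (3+1)d fermionic
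topological order has anomaly $\alpha$.
\end{maintheorem}

In~\cite{DYY}, Theorem~\ref{thm:A} is stated for $n\ge5$ with $H$ depending on the class, and
Corollary~\ref{cor:exist} is stated for $s=0$.

Several ingredients are borrowed. Trivializing supercohomology one layer at a time is the strategy
of~\cite{DYY}. That a class in ordinary group cohomology dies on a finite extension is proved
in~\cite[\S2.7]{Tac} and~\cite{DLM}, and our extension is essentially theirs, written in the form of the
Magnus embedding~\cite{Mag}. The finite sum defining $Z$ is that of Freed--Quinn~\cite{FQ}; anomalous
versions appear in~\cite{KOT} and~\cite[\S4.3]{Mul}. The use of K3 and of positivity is due to
C\'ordova--Ohmori~\cite{CO1,CO2}. We prove what we need of each. The main simplifications are the closed
formula~\eqref{eq:primitive} and Proposition~\ref{prop:K3}, which replaces the whole comparison with the
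$p+ip$ layer.

\begin{Disclaimer}
We construct $Z$ directly, as a functor on 3-manifolds and 4-dimensional bordisms. Debray--Ye--Yu present
their theory by a braided fusion 2-category. Our algorithm also outputs the data for that presentation
(Remark~\ref{rem:data}), but our proofs do not depend on it. As in~\cite[Theorem 3.1]{DYY}, the existence
statement makes no assertion about unitary structures, and we do not try to make $H$ small.
\end{Disclaimer}

\subsection{Outline}
In \S\ref{s:ext} we define anomalous TQFTs and build one from any extension that trivializes the anomaly.
In \S\ref{s:main} we prove the main results. We give two examples in \S\ref{s:examples} and conclude in
\S\ref{s:conclusion}.

\section{Symmetry extension construction of anomalous TQFTs}\label{s:ext}

\subsection{Anomalous theories}\label{ss:defs}
Let $I_{\C^\times}$ be the Pontryagin dual of the sphere spectrum. An anomaly $\alpha$ is a homotopy class
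of maps $\cM_{hG}\to\Sigma^5I_{\C^\times}$; fix a representative. The Picard 2-groupoid of complex
superalgebras is a model for $\Omega^\infty\Sigma^2I_{\C^\times}$~\cite[\S4.3.5]{DG}. So, by the
Pontryagin--Thom construction, $\alpha$ is a symmetric monoidal functor on twisted spin manifolds with the
following values.
\begin{itemize}
\item A closed 3-manifold $Y$ is sent to a Morita-invertible superalgebra $\alpha(Y)$.
\item A 4-dimensional bordism $X\colon Y_0\to Y_1$ is sent to an invertible
$(\alpha(Y_0),\alpha(Y_1))$-bimodule $\alpha(X)$, and an isomorphism of bordisms to an isomorphism of bimodules.
\end{itemize}
If $X$ is closed, $\alpha(X)$ is a super line. An automorphism $\varphi$ of the twisted spin manifold $X$
acts on this line by the scalar
\begin{equation}\label{eq:torus}
\alpha(X_\varphi)/\alpha(X_{\id}),
\end{equation}
where $X_\varphi$ is the mapping torus. The following is the usual notion of a theory relative to
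$\alpha$~\cite{FT}.

\begin{defn}
A \emph{4d TQFT with anomaly $\alpha$} assigns to each $Y$ a finite-dimensional $\alpha(Y)$-supermodule
$Z(Y)$, and to each $X\colon Y_0\to Y_1$ an even module map
\[
Z(X)\colon Z(Y_0)\longrightarrow\alpha(X)\otimes_{\alpha(Y_1)}Z(Y_1),
\]
compatibly with gluing, cylinders, disjoint unions, and isomorphisms.
\end{defn}

In particular, for closed $X$ the vector $Z(X)\in\alpha(X)$ is fixed by all automorphisms of $X$. A
null-homotopy of $\alpha$ gives an \emph{invertible} theory with anomaly $\alpha$, meaning one in which every
$Z(Y)$ is an invertible $(\alpha(Y),\C)$-bimodule and every $Z(X)$ is an isomorphism.

A spin manifold is a twisted spin manifold with trivial $G$-bundle. On such manifolds $\alpha$ is trivial,
because $\Omega_5^\Spin=0$. After choosing a trivialization, $Z$ restricts to an ordinary spin TQFT, which we
also call $Z$. The dimensions of its state spaces, and whether or not a given $Z(X)$ vanishes, do not depend on
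the choice. Of unitarity we will use only one consequence, reflection positivity of this restriction: for a
compact spin 4-manifold $W$,
\begin{equation}\label{eq:positive}
Z(W\cup_{\partial W}\overline W)=\lVert Z(W)\rVert^2 .
\end{equation}

\subsection{Gauging the kernel of an extension}

\begin{prop}\label{prop:gauge}
Let $p\colon H\to G$ be a surjection of finite groups. A null-homotopy of $p^*\alpha$ determines a 4d TQFT $Z$
with anomaly $\alpha$ such that $Z(S^3)\cong\C$ and $Z(S^2\times S^2)\ne0$.
\end{prop}

\begin{proof}
For a compact twisted spin manifold $M$, let $L(M)$ be the finite groupoid of lifts of its $G$-bundle to an
$H$-bundle. The null-homotopy gives an invertible theory $t$ with anomaly $p^*\alpha$, defined on pairs $(M,Q)$
with $Q\in L(M)$. The anomaly of $(M,Q)$ is $\alpha(M)$, whatever $Q$ is. Thus $Q\mapsto t(Y,Q)$ is a functor
from $L(Y)$ to $\alpha(Y)$-supermodules, and $t(X,Q)$ is natural in $Q$.

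For a finite groupoid $A$, write $\int_Af=\sum_{[a]}f(a)/\lvert\Aut\, a\rvert$. If $A\to B$ is a functor with
homotopy fibers $A_b$, the orbit--stabilizer formula gives
\begin{equation}\label{eq:fubini}
\int_Af=\int_{b\in B}\int_{A_b}f .
\end{equation}
Let $Z(Y)$ be the limit of the functor $t(Y,-)$. Its elements are the families $\psi(Q)\in t(Y,Q)$ that are
compatible with isomorphisms of lifts. For $X\colon Y_0\to Y_1$, let $L(X)_{Q_1}$ be the homotopy fiber of
$L(X)\to L(Y_1)$ over $Q_1$, and put
\begin{equation}\label{eq:sum}
(Z(X)\psi)(Q_1)=\int_{Q\in L(X)_{Q_1}}t(X,Q)\,\psi(Q|_{Y_0})\ \in\ \alpha(X)\otimes_{\alpha(Y_1)} t(Y_1,Q_1).
\end{equation}
This is natural in $Q_1$, and tensoring with the invertible bimodule $\alpha(X)$ preserves limits. So
\eqref{eq:sum} defines an element of $\alpha(X)\otimes_{\alpha(Y_1)}Z(Y_1)$.

Given $X'\colon Y_1\to Y_2$, bundles glue, so the restriction $L(X'\circ X)_{Q_2}\to L(X')_{Q_2}$ has homotopy
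fiber $L(X)_{Q'|_{Y_1}}$ over $Q'$. The gluing law for $Z$ now follows from the gluing law for $t$
and~\eqref{eq:fubini}. For a cylinder, $L(X)_{Q_1}$ is contractible, so $Z(X)$ is the identity. Disjoint unions
give products of groupoids, hence tensor products, and the construction is natural under isomorphisms. Thus $Z$
is a TQFT with anomaly $\alpha$.

Let $K=\ker p$. If $M$ is simply connected then $L(M)\simeq BK$. Hence $Z(S^2\times S^2)$ is the single nonzero
term $t(S^2\times S^2,Q)/\lvert K\rvert$. Likewise $Z(S^3)$ is the space of $K$-invariants of the line
$t(S^3,Q)$. Since $L(D^4)\to L(S^3)$ is an equivalence, $t(D^4,Q)$ is a nonzero invariant vector in this line,
and $Z(S^3)\cong\C$.
\end{proof}

\section{Supercohomology anomalies and the K3 surface}\label{s:main}
For $g\in\ker s$, let $\Kthree\times S^1_g$ denote $\Kthree\times S^1$ with the $G$-bundle that has holonomy $g$
around the circle. The twists are trivial over this circle, so it admits a twisted spin structure. We give
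$\Kthree\times S^1_g$ the product structure; the choice on the circle will not matter.

\begin{thm}\label{thm:main}
Let $(G,s,\omega)$ be a finite fermionic symmetry. For $\alpha\in\mho^5_\Spin(BG,s,\omega)$, the following are
equivalent.
\begin{enumerate}
\item\label{i:SH} $\alpha$ is a supercohomology anomaly.
\item\label{i:ext} $p^*\alpha=0$ for some surjection of finite groups $p\colon H\to G$.
\item\label{i:TFT} $\alpha$ is the anomaly of a 4d TQFT $Z$ with $\dim Z(S^3)=1$ and $Z(S^2\times S^2)\ne0$.
\item\label{i:K3} $\alpha(\Kthree\times S^1_g)=1$ for all $g\in\ker s$.
\end{enumerate}
Moreover, every fermionic topological order satisfies the two conditions on $Z$ in~\eqref{i:TFT}.
\end{thm}

Theorem~\ref{thm:B} is an immediate consequence. Proposition~\ref{prop:gauge} is the implication
\eqref{i:ext}$\Rightarrow$\eqref{i:TFT}. We prove \eqref{i:SH}$\Rightarrow$\eqref{i:ext} in \S\ref{ss:yes}, and
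the rest in \S\ref{ss:no}.

\subsection{Trivializing supercohomology by a formula}\label{ss:yes}
We use normalized homogeneous cochains. An $n$-cochain on $G$ with values in a $G$-module $A$ is an equivariant
function $c\colon G^{n+1}\to A$ that vanishes when two adjacent arguments agree, and $dc$ is the alternating sum
over omitted arguments.

Fix $m\ge1$. Let $C=(\Z/m)[G\times G]$ be the module of mod $m$ 1-chains on the complete graph with vertex set
$G$. It carries the diagonal $G$-action and the boundary map $\partial(x,y)=[y]-[x]\in(\Z/m)[G]$. Define
\[
G^{(m)}=\{(\gamma,g)\in C\rtimes G:\ \partial\gamma=[g]-[1]\},\qquad
(\gamma,g)(\gamma',g')=(\gamma+g\gamma',gg').
\]
An element is a point $g$ together with a mod $m$ path from $1$ to $g$. This set is finite and closed under
products, so it is a group. The projection $p\colon G^{(m)}\to G$ is onto, since the edge $(1,g)$ is such a path.

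\begin{lem}\label{lem:formula}
Let $c$ be an $n$-cocycle on $G$ with values in $A$, where $n\ge2$. Suppose either that $mA=0$, or that $A$ is
divisible and $m=\lvert G\rvert$. Then $p^*c$ is the coboundary of an explicit cochain on $G^{(m)}$.
\end{lem}

\begin{proof}
Suppose $mA=0$. For $\gamma\in C$, define $c(\gamma;g_1,\dots,g_{n-1})$ by extending $c(x,y,g_1,\dots,g_{n-1})$
linearly in the edge $(x,y)$. For elements $h_i=(\gamma_i,g_i)$ of $G^{(m)}$, put
\begin{equation}\label{eq:primitive}
b(h_0,\dots,h_{n-1})=c(\gamma_0-\gamma_1;\,g_1,\dots,g_{n-1}).
\end{equation}
This is normalized. It is equivariant because left multiplication by $(\gamma,g)$ sends $\gamma_0-\gamma_1$ to
$g(\gamma_0-\gamma_1)$. Set $\delta=\gamma_0-\gamma_1$, so that $\partial\delta=[g_0]-[g_1]$. The first two terms
of $db(h_0,\dots,h_n)$ add up to $-c(\delta;g_2,\dots,g_n)$. Therefore
\begin{align*}
db(h_0,\dots,h_n)&=\sum_{i=1}^n(-1)^i\,c(\delta;g_1,\dots,\widehat{g_i},\dots,g_n)\\
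&=c(g_0,g_1,\dots,g_n)-c(g_1,g_1,\dots,g_n)=c(g_0,\dots,g_n).
\end{align*}
The second equality is the identity $dc(x,y,g_1,\dots,g_n)=0$, summed over the edges $(x,y)$ of $\delta$.

Now suppose $A$ is divisible and $m=\lvert G\rvert$. The cochain $v=\sum_{g\in G}c(g,-,\dots,-)$ satisfies
$dv=mc$. Choose a cochain $w$ with $mw=v$, by dividing one value in each nondegenerate $G$-orbit. Then $c-dw$
takes values in the $m$-torsion of $A$, and the first case applies to it.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Set
\[
G_1=G^{(2)},\qquad G_2=G_1^{(2)},\qquad H=G_2^{(\lvert G_2\rvert)}.
\]
By~\eqref{eq:coeffs}, a class in $\SH^n(BG,s,\omega)$ is represented by a section $\sigma$ of a bundle of pointed
spaces over $BG$ whose fiber has homotopy groups $\Z/2$, $\Z/2$, $\C^\times_s$ in degrees $n-2$, $n-1$, $n$, and no
others. By obstruction theory, a null-homotopy of $\sigma$ is obtained by solving a triangular system of cochain
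equations
\begin{equation}\label{eq:system}
dx_1=u_1,\qquad dx_2=u_2(x_1),\qquad dx_3=u_3(x_1,x_2).
\end{equation}
The obstruction cochains $u_1,u_2,u_3$ have degrees $n-2,n-1,n$ and coefficients $\Z/2,\Z/2,\C^\times_s$. Each is
computed simplex by simplex from $\sigma$ and the earlier unknowns, so it commutes with pullback. Each is a cocycle
once the earlier equations hold. In the cochain model of Wang--Gu~\cite{WG}, $\sigma$ is a triple $(a,b,c)$ and
\eqref{eq:system} says that this triple is a coboundary.

All three degrees are at least $2$. Lemma~\ref{lem:formula} therefore solves the first equation on $G_1$, then the
second on $G_2$, and then the third on $H$. Pulling $x_1$ and $x_2$ back to $H$ gives a solution of the whole system.
\end{proof}

For $n=5$ this proves \eqref{i:SH}$\Rightarrow$\eqref{i:ext}, since $\SH^5\to\mho^5_\Spin$ commutes with pullback.

\begin{proof}[Proof of Corollary~\ref{cor:exist}]
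Start from a supercohomology cocycle representing $\alpha$. Compute $H$ and $x=(x_1,x_2,x_3)$ as above. These finite
data give a null-homotopy of $p^*\alpha$, and~\eqref{eq:sum} then defines $Z$.
\end{proof}

\begin{rem}\label{rem:data}
The initial cocycle can be taken from a finite computable list. Indeed, there are finitely many pairs $(a,b)$. For
each of them the condition on $c$ is a linear equation, and by the last paragraph of the proof of
Lemma~\ref{lem:formula}, two solutions differ, up to a coboundary, by a cocycle with values in the
$\lvert G\rvert$th roots of unity.

The output $(H,x)$ restricts on $K=\ker p$ to a cocycle for $\SH^4(BK)$, because the anomaly cocycle vanishes there.
The extension, the trivializing cochain, and this restriction are the data from which the braided fusion 2-category
of~\cite[\S2.2]{DYY} and~\cite{DY} is written down when $s=0$.
\end{rem}

\subsection{The K3 surface enforces gaplessness}\label{ss:no}
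We begin with \eqref{i:K3}$\Leftrightarrow$\eqref{i:SH}, which involves no field theory.

\begin{prop}\label{prop:K3}
An anomaly $\alpha$ comes from supercohomology if and only if $\alpha(\Kthree\times S^1_g)=1$ for all $g\in\ker s$.
\end{prop}

\begin{proof}
By~\eqref{eq:coeffs}, the fiber of $\cM\to\tau_{\le2}\cM$ is $\tau_{\ge4}\cM$, which has $\pi_4=\Z_s$ and $\pi_5=0$.
Hence $\pi_5((\tau_{\ge4}\cM)_{hG})=H_1(BG;\Z_s)$, and we have an exact sequence
\begin{equation}\label{eq:exact}
H_1(BG;\Z_s)\overset{j}{\longrightarrow}\Omega_5^\Spin(BG,s,\omega)\longrightarrow\pi_5\bigl((\tau_{\le2}\cM)_{hG}\bigr).
\end{equation}
Since $\C^\times$ is divisible, $\alpha$ factors through the last group if and only if $\alpha\circ j$ is trivial.

The sequence is natural for spaces mapping to $BG$. Over a circle with holonomy $g\in\ker s$ the local system $\cM$ is
constant, and $j$ is the isomorphism $H_1(S^1;\Omega_4^\Spin)\to\Omega_5^\Spin(S^1)$ given by the product with the
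circle. So $j$ sends the class of this loop to $[\Kthree\times S^1_g]$.

It remains to see that these loops generate $H_1(BG;\Z_s)$. This is clear if $s=0$. Otherwise put $G_0=\ker s$. The
coefficient sequence $0\to\Z\to\Z[G/G_0]\to\Z_s\to0$ gives the exact sequence
\[
H_1(BG_0;\Z)\longrightarrow H_1(BG;\Z_s)\longrightarrow\Z\overset{2}{\longrightarrow}\Z ,
\]
so the first map is onto.
\end{proof}

The next two lemmas follow C\'ordova--Ohmori~\cite{CO2}, with a handle argument in place of their appeal to Wall's
stabilization theorem. The first gives the last sentence of Theorem~\ref{thm:main}.

\begin{lem}\label{lem:unitary}
A unitary spin TQFT with $Z(S^3)\ne0$ has $Z(S^2\times S^2)\ne0$.
\end{lem}

\begin{proof}
Gluing $D^4$ into the cylinder $S^3\times[0,1]$ with a ball removed gives back the cylinder. Its map is the identity
of $Z(S^3)$, so $Z(D^4)\ne0$. By~\eqref{eq:positive}, $Z(S^4)\ne0$. Since $S^4$ contains $S^2\times D^2$, we get
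$Z(S^2\times D^2)\ne0$. The double of $S^2\times D^2$ is $S^2\times S^2$, so~\eqref{eq:positive} applies again.
\end{proof}

\begin{lem}\label{lem:nonzero}
A spin TQFT with $\dim Z(S^3)=1$ and $Z(S^2\times S^2)\ne0$ has $Z(\Kthree)\ne0$.
\end{lem}

\begin{proof}
Vectors $v,w$ and covectors $\lambda,\mu$ of a line satisfy $\mu(v)\lambda(w)=\lambda(v)\mu(w)$. Let $X$ and $X'$ be
closed connected spin 4-manifolds. Take $v$ and $\lambda$ from $X$ and $X'$ with a ball removed, and $w$ and $\mu$
from $D^4$. This gives
\begin{equation}\label{eq:connected}
Z(X)\,Z(X')=Z(X\cs X')\,Z(S^4).
\end{equation}
Let $S_k$ be the connected sum of $k$ copies of $S^2\times S^2$. By~\eqref{eq:connected} and induction, $Z(S^4)$ and
all the $Z(S_k)$ are nonzero.

The K3 surface has a handle decomposition with one 0-handle, twenty-two 2-handles, and one
4-handle~\cite[\S5]{AK}, \cite[\S8.3]{GS}. Let $W$ be the complement of the 4-handle. Then $W\times[0,1]$ is $D^5$
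with 2-handles attached along circles in $S^4$. Such circles are unknotted and unlinked, and of the two framings of
each, only the standard one gives a spin manifold. So $W\times[0,1]$ is a boundary connected sum of copies of
$S^2\times D^3$. Taking boundaries, $\Kthree\cs\overline{\Kthree}\cong S_{22}$ (compare~\cite[\S5.1]{GS}). Spin
structures on simply connected oriented manifolds are unique, so~\eqref{eq:connected} gives
$Z(\Kthree)Z(\overline{\Kthree})=Z(S_{22})Z(S^4)\ne0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Only \eqref{i:TFT}$\Rightarrow$\eqref{i:K3} remains. Let $g\in\ker s$. A lift of $g$ to $G_f$ acts on K3, with its
trivial $G$-bundle, by a constant gauge transformation whose mapping torus is $\Kthree\times S^1_g$. The mapping torus
of the identity is a spin 5-manifold, so it bounds. By~\eqref{eq:torus}, the gauge transformation acts on the line
$\alpha(\Kthree)$ by the scalar $\alpha(\Kthree\times S^1_g)$. It also fixes the vector $Z(\Kthree)$, which is nonzero
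by Lemma~\ref{lem:nonzero}. Hence the scalar is $1$.
\end{proof}

\section{Examples}\label{s:examples}

\begin{example}
Let $s=0$, and let $\alpha$ be the anomaly of Weyl fermions in a unitary representation $R$ of $G_f$ on which fermion
parity acts by $-1$. The line $\alpha(\Kthree)$ is the determinant line of the Dirac operator. That operator has index
$2$ on K3, so $G_f$ acts on the line by $(\det R)^{\pm2}$. Thus $\alpha$ satisfies the conditions of
Theorem~\ref{thm:main} exactly when $(\det R)^2=1$. For $k$ fermions of charge one under $\Z/N$, this is the condition
$N\mid 2k$ of~\cite{CO2}.
\end{example}

\begin{example}
If $H_1(BG;\Z_s)=0$, then by~\eqref{eq:exact} every anomaly of $(G,s,\omega)$ is carried by a TQFT with
$Z(S^3)\cong\C$. This applies, for any $\omega$, whenever $\ker s$ is a perfect group.
\end{example}

\section{Conclusion and discussion}\label{s:conclusion}
The dichotomy of Debray--Ye--Yu reflects the degrees in which the layers of an anomaly sit. The three supercohomology
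layers are cohomology classes of $G$ in degree at least $2$, and formula~\eqref{eq:primitive} removes such classes on a
finite extension. The remaining layer has degree $1$. It is a character of the unitary subgroup, so no surjection can
remove it, and any topological order detects it on K3.

The group $H$ of Theorem~\ref{thm:A} is very large, since it serves all anomalies at once. Proposition~\ref{prop:gauge}
accepts any trivializing extension, including the small ones found for particular groups in~\cite{DYY,WW,WWY}. It would
be interesting to have a general bound on the smallest one.

\end{document}
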